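\documentclass[11pt]{amsart}
\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\conv}{\bigtriangleup}
\newcommand{\E}{\mathcal{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HM}{\mathcal{H}}
\newcommand{\DC}{\mathcal{K}}

\title[The H\"older threshold for integral Menger curvature]
{A short proof of the sharp H\"older threshold for finiteness of integral Menger curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Kolasi\'nski and Szuma\'nska proved that, for $p > m(m+1)$, compact
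  $m$-dimensional manifolds of class $C^{1,\alpha}$ have finite integral
  Menger curvature when $\alpha > \alpha_0 = 1 - \frac{m(m+1)}p$, and that
  this fails for $\alpha = \alpha_0$. We give a short, self-contained proof
  which treats curves and manifolds together. Finiteness comes from one
  determinant estimate. Sharpness comes from the identity
  $F(2t) = 2^{\alpha}(F(t) + F(t+\frac12))$ for a Weierstrass series and from
  the triangle inequality in $L^p$.
\end{abstract}

\maketitle

\section{Introduction}

Integral Menger curvatures measure the bending of a set through the shapes of
the simplices inscribed in it. Their definitions involve no derivatives, so
it is natural to ask how smooth a set has to be for its energy to be finite.
This note gives a simple proof of the answer in the H\"older scale.

Fix integers $1 \le m < n$ and a real number $p > 0$. The energy of a closed
curve $\gamma$, parametrized by arc length by $\Gamma : S_L = \R/L\Z \to \R^n$, is
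\begin{displaymath}
  \M_p(\gamma) = \int_{S_L} \int_{S_L} \int_{S_L}
  R^{-p}(\Gamma(x), \Gamma(y), \Gamma(z))\,dx\,dy\,dz \,,
\end{displaymath}
where $R$ is the circumradius. The energy of an $m$-dimensional set
$\Sigma \subseteq \R^n$ is
\begin{displaymath}
  \E_p(\Sigma) = \int_{\Sigma^{m+2}}
  \DC(a_0,\ldots,a_{m+1})^p\ d\HM^m_{a_0} \cdots d\HM^m_{a_{m+1}} \,,
\end{displaymath}
with $\DC$ as in Definition~\ref{def:curv}. The first functional was proposed
for knots by Gonzalez and Maddocks~\cite{GM}, and the second is taken from
Kolasi\'nski~\cite{K}. We prove the following result.

\begin{thm*}[Kolasi\'nski and Szuma\'nska \cite{KS}]
  Let $0 < \alpha \le 1$.
  \begin{itemize}
  \item Every closed curve $\gamma$ with an injective arc-length
    parametrization of class $C^{1,\alpha}$, where $\alpha > 1 - \frac 2p$,
    satisfies $\M_p(\gamma) < \infty$.
  \item Every compact $m$-dimensional manifold $\Sigma \subseteq \R^n$ of
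    class $C^{1,\alpha}$, where $\alpha > 1 - \frac{m(m+1)}p$, satisfies
    $\E_p(\Sigma) < \infty$.
  \end{itemize}
  For every $p > m(m+1)$, both assertions fail at the exponent
  $\alpha_0 = 1 - \frac{m(m+1)}p$ (with $m = 1$ in the first one).
\end{thm*}

The two assertions are proved together in \S\ref{sec:finite}. In
\S\ref{sec:example} one explicit example gives sharpness for both energies and
in all dimensions. For this example, an integral which bounds the energy from
below turns out not to decrease when it is restricted to smaller and smaller
simplices. Such an integral is either zero or infinite, and it is not zero.

The proof in~\cite{KS} has four parts. Finiteness is obtained by trapping arcs
in double cones for $\M_p$, and from Jones' $\beta$-numbers and a thickening
of simplices for $\E_p$. The example for curves is a primitive of a van der
Waerden function with a large base, whose low and high frequencies are
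estimated separately on selected triples of intervals. A perturbation argument
for simplices then carries these pointwise bounds to higher dimensions.

A second route goes through Sobolev--Slobodeckij spaces. Blatt~\cite{B} for
curves, and Blatt and Kolasi\'nski~\cite{BK} for manifolds, characterized
finite energy by $W^{1+\alpha_0,p}$ regularity; see Blatt and Reiter~\cite{BR}
and D\k{a}browski~\cite{D} for extensions. As noted in~\cite{BK}, the theorem
follows from these stronger results together with embedding and non-embedding
theorems for those spaces. The proof below needs neither that theory nor a
pointwise lower bound for the curvature at small scales.

Several ingredients are borrowed. Lemma~\ref{lem:volume} bounds the polar sine
of a simplex. It is a variant of estimates by Lerman and
Whitehouse~\cite[Proposition~3.2]{LW} and of~\cite[Lemma~4.3]{KS}. The idea of
using a cylinder over the graph of an integrated lacunary series comes
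from~\cite{KS}. Multilinearity of the volume of a simplex on a graph is
combined with the triangle inequality in~\cite[\S4]{BK} and~\cite[\S4]{D},
where it produces second differences. The H\"older continuity of Weierstrass'
function goes back to Hardy~\cite{H}, and the duplication
formula~\eqref{eq:dup} is a classical identity of replicative type;
see~\cite{Kai,Y}. What appears to be new is the use of this formula to force
the energy to diverge. None of the cited results is assumed in the proofs.

\begin{rem}
  The symbol $C$ stands for finite positive constants, not necessarily equal
  to one another, which depend only on $m$, $p$, $\alpha$ and the set or chart
  under consideration.
\end{rem}

\section{Preliminaries}
\label{sec:prelim}

We write $\HM^k$ for the $k$-dimensional Hausdorff measure, $e_1,\ldots,e_m$
for the standard basis of $\R^m$, and $x^1$ for the first coordinate of
$x \in \R^m$. The convex hull of a tuple $T = (a_0,\ldots,a_{m+1})$ of points
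of $\R^n$ is denoted by $\conv T$. Its volume is
\begin{equation}
  \label{eq:det}
  \HM^{m+1}(\conv T) = \frac{|\det(a_1 - a_0, \ldots, a_{m+1} - a_0)|}{(m+1)!} \,,
\end{equation}
where the determinant is computed in any orthonormal basis of an
$(m+1)$-dimensional space containing the vectors $a_i - a_0$.

\begin{defin}
  \label{def:curv}
  The \emph{discrete curvature} of $T$ and the \emph{Menger curvature} of a
  triple are
  \begin{displaymath}
    \DC(T) = \frac{\HM^{m+1}(\conv T)}{(\diam T)^{m+2}} \,,
    \qquad
    R^{-1}(a_0,a_1,a_2) = \frac{4\,\HM^2(\conv(a_0,a_1,a_2))}{|a_1 - a_0|\,|a_2 - a_0|\,|a_2 - a_1|} \,.
  \end{displaymath}
  On the null set of tuples for which a denominator vanishes, we assign the
  value $0$.
\end{defin}

Both curvatures are symmetric in their arguments. Both are at most
$2/\diam T$, because $\HM^{m+1}(\conv T) \le (\diam T)^{m+1}$ and because a
chord of a circle of radius $R$ has length at most $2R$. For $m = 1$ we also
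have $R^{-1} \ge 4\DC$.

Manifolds are embedded. Thus each point of a $C^{1,\alpha}$ manifold $\Sigma$
can be written as $g(0)$, where $g : B \to \Sigma$ is an injective
$C^{1,\alpha}$ map on a closed ball $B \subseteq \R^m$ centered at $0$, the
differential $Dg(0)$ is injective, and $g(B)$ is a neighborhood of $g(0)$ in
$\Sigma$. (At boundary points, if there are any, $B$ is a half-ball.) After a
dilation of the variable we have $|Dg(0)v| \ge 2|v|$ for all $v$, and after
shrinking $B$ we have $\|Dg - Dg(0)\| \le 1$ on $B$. The mean value inequality
then gives
\begin{equation}
  \label{eq:chart}
  |g(y) - g(x)| \ge |y - x|
  \quad\text{and}\quad
  |g(y) - g(x) - Dg(x)(y-x)| \le H |y-x|^{1+\alpha}
\end{equation}
for $x,y \in B$, where $H$ is the H\"older constant of $Dg$. We call such a
map $g$ a \emph{chart}.

An injective arc-length parametrization $\Gamma \in C^{1,\alpha}(S_L,\R^n)$ is
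a homeomorphism onto $\gamma$ and carries Lebesgue measure to $\HM^1$. Hence
$\gamma$ is a compact one-dimensional $C^{1,\alpha}$ manifold and
\begin{displaymath}
  \M_p(\gamma) = \int_{\gamma^3} R^{-p}(a_0,a_1,a_2)\ d\HM^1_{a_0}\,d\HM^1_{a_1}\,d\HM^1_{a_2} \,.
\end{displaymath}
We use this formula for all one-dimensional manifolds. Conversely, the
arc-length parametrization of an embedded $C^{1,\alpha}$ circle is of class
$C^{1,\alpha}$, since locally its derivative is $\pm g'/|g'|$ composed with a
Lipschitz change of variable.

\section{Above the critical exponent both energies are finite}
\label{sec:finite}

By the preceding paragraph, the next statement contains both finiteness
assertions.

\begin{thm}
  \label{thm:finite}
  Let $\Sigma \subseteq \R^n$ be a compact $m$-dimensional $C^{1,\alpha}$
  manifold, where $0 < \alpha \le 1$ and $p(1-\alpha) < m(m+1)$. Then
  $\E_p(\Sigma) < \infty$. If $m = 1$, then also $\M_p(\Sigma) < \infty$.
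\end{thm}

We keep the individual edge lengths in the following volume bound. This is
what makes it apply to $R^{-1}$ as well as to $\DC$.

\begin{lem}
  \label{lem:volume}
  Let $g : B \to \Sigma$ be a chart, let $T = (a_0,\ldots,a_{m+1})$ be a tuple
  of points of $g(B)$, and let $d = \diam T$. Then
  \begin{displaymath}
    \HM^{m+1}(\conv T) \le H d^{\alpha} \prod_{i=1}^{m+1} |a_i - a_0| \,.
  \end{displaymath}
\end{lem}

\begin{proof}
  Write $a_i = g(x_i)$ and $v_i = a_i - a_0$. We may assume that
  $v_1,\ldots,v_{m+1}$ are linearly independent. Their span $W$ has dimension
  $m+1$, so it contains a unit vector $\nu$ orthogonal to the $m$-dimensional
  range of $Dg(x_0)$. By~\eqref{eq:chart},
  \begin{displaymath}
    |\langle v_i, \nu \rangle|
    = |\langle v_i - Dg(x_0)(x_i - x_0), \nu \rangle|
    \le H |x_i - x_0|^{1+\alpha}
    \le H d^{\alpha} |v_i| \,.
  \end{displaymath}
  Compute the determinant in~\eqref{eq:det} in an orthonormal basis of $W$
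  containing $\nu$. Each of its $(m+1)!$ terms has one factor
  $\langle v_i, \nu \rangle$, so it is at most $H d^{\alpha} \prod_j |v_j|$ in
  absolute value.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
  Let $\kappa$ denote $\DC$ or, when $m = 1$, either of $\DC$ and $R^{-1}$.
  Cover $\Sigma$ by the relative interiors of finitely many images of charts,
  and let $\delta > 0$ be a Lebesgue number of this cover. Tuples of diameter
  at least $\delta$ contribute at most
  $(2/\delta)^p\,\HM^m(\Sigma)^{m+2} < \infty$ to the integral of $\kappa^p$.
  It remains to integrate over $g(B)^{m+2}$ for a single chart $g$.

  Let $T = (g(x_0),\ldots,g(x_{m+1}))$ have diameter $d > 0$.
  Lemma~\ref{lem:volume} gives
  \begin{displaymath}
    \kappa(T) \le 4H d^{\alpha - 1} \,.
  \end{displaymath}
  For $\DC$ this is immediate. For $R^{-1}$, label the vertices so that
  $|a_2 - a_1| = d$; the other two sides then cancel.

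  Put $s = \frac{p(1-\alpha)}{m+1}$, so that $0 \le s < m$. Since
  $d \ge |x_i - x_0|$ for every $i$, we obtain
  \begin{displaymath}
    \kappa(T)^p \le C d^{-s(m+1)} \le C \prod_{i=1}^{m+1} |x_i - x_0|^{-s} \,.
  \end{displaymath}
  The Jacobian of $g$ is bounded, so the integral of $\kappa^p$ over
  $g(B)^{m+2}$ is at most
  \begin{displaymath}
    C \int_B \Big( \int_B \frac{dx}{|x - x_0|^{s}} \Big)^{m+1} dx_0
    \le C \Big( \int_{|z| \le \diam B} \frac{dz}{|z|^{s}} \Big)^{m+1} < \infty \,. \qedhere
  \end{displaymath}
\end{proof}

\section{Construction of a critical example in every dimension}
\label{sec:example}

The following theorem gives the sharpness assertion.

\begin{thm}
  \label{thm:example}
  Suppose that $p > m(m+1)$ and $\alpha = 1 - \frac{m(m+1)}p$. There is a
  $C^{1,\alpha}$ graph over an $m$-dimensional cube whose energy $\E_p$ is
  infinite. It is contained in a compact connected $m$-dimensional
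  $C^{1,\alpha}$ manifold $\Sigma \subseteq \R^{m+1} \subseteq \R^n$ without
  boundary, so $\E_p(\Sigma) = \infty$. If $m = 1$, then the graph and the
  closed curve $\Sigma$ also have infinite energy $\M_p$.
\end{thm}

Note that $0 < \alpha < 1$ and $p > 2$. We set
\begin{displaymath}
  F(t) = \sum_{k=0}^{\infty} 2^{-k(1+\alpha)} \cos(2\pi\, 2^k t) \,,
  \qquad
  G(x) = (x, F(x^1)) \,,
  \qquad
  Q = [-1,2]^m \,.
\end{displaymath}
The graph in the theorem is $G(Q)$.

\begin{lem}
  \label{lem:F}
  The function $F$ is $1$-periodic, is of class $C^{1,\alpha}$, and satisfies
  \begin{equation}
    \label{eq:dup}
    F(2t) = 2^{\alpha} \big( F(t) + F(t + \tfrac12) \big) \,.
  \end{equation}
\end{lem}

\begin{proof}
  Periodicity is clear. The differentiated series converges uniformly, and for
  $u > 0$
  \begin{displaymath}
    |F'(t+u) - F'(t)|
    \le C u \sum_{2^k \le 1/u} 2^{k(1-\alpha)} + C \sum_{2^k > 1/u} 2^{-k\alpha}
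    \le C u^{\alpha} \,.
  \end{displaymath}
  The shift $t \mapsto t + \frac12$ changes the sign of the term $k = 0$ of
  $F$ and preserves the remaining terms, whose sum is $2^{-1-\alpha} F(2t)$.
  This proves~\eqref{eq:dup}.
\end{proof}

For $t \in \R$ and $h = (h_1,\ldots,h_{m+1}) \in (\R^m)^{m+1}$, with the $h_i$
written as columns, let
\begin{displaymath}
  V(t,h) = \det
  \begin{pmatrix}
    h_1 & \cdots & h_{m+1} \\
    F(t + h_1^1) - F(t) & \cdots & F(t + h_{m+1}^1) - F(t)
  \end{pmatrix} .
\end{displaymath}
This function is continuous, and it is $1$-periodic in $t$. For $r > 0$ define
\begin{displaymath}
  I(r) = \int_{|h| < r} \int_0^1 \frac{|V(t,h)|^p}{|h|^{p(m+2)}}\ dt\ dh \ \in [0,\infty] \,,
\end{displaymath}
where $|h|$ is the Euclidean norm on $\R^{m(m+1)}$.

If $x \in [0,1]^m$ and $|h| < 1$, then the points
$G(x), G(x+h_1), \ldots, G(x+h_{m+1})$ lie in $G(Q)$. By~\eqref{eq:det} they
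span a simplex of volume $|V(x^1,h)|/(m+1)!$. Its diameter is at most $C|h|$,
because $G$ is Lipschitz. The Jacobian of $G$ is at least $1$, so integration
in $x$ and $h$ yields
\begin{equation}
  \label{eq:lower}
  I(1) \le C\, \E_p(G(Q)) \,.
\end{equation}

\begin{prop}
  \label{prop:constant}
  The value of $I(r)$ does not depend on $r$.
\end{prop}

The theorem follows quickly from this.

\begin{proof}[Proof of Theorem~\ref{thm:example}]
  Suppose that $I(1) < \infty$. Then $I(r) \to 0$ as $r \to 0$ by dominated
  convergence, so $I \equiv 0$ by Proposition~\ref{prop:constant}. As $V$ is
  continuous, it vanishes identically. But for
  $h = (e_1,\ldots,e_m,\frac12 e_1)$ the matrix defining $V(0,h)$ is
  triangular, and
  \begin{displaymath}
    V(0,h) = F(\tfrac12) - F(0) = -2 \,.
  \end{displaymath}
  Hence $I(1) = \infty$, and $\E_p(G(Q)) = \infty$ by~\eqref{eq:lower}.

  To close up the graph, take a smoothly embedded $m$-sphere
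  $\Sigma_0 \subseteq \R^{m+1}$ containing $Q \times \{0\}$, for instance the
  boundary of a large cube with rounded edges. The shear
  $\Phi(x,y) = (x, y + F(x^1))$ is a $C^{1,\alpha}$ diffeomorphism of
  $\R^{m+1}$. Thus $\Sigma = \Phi(\Sigma_0)$ is an embedded $C^{1,\alpha}$
  sphere containing $G(Q)$. Finally, for $m = 1$ the inequality
  $R^{-1} \ge 4\DC$ gives $\M_p \ge 4^p \E_p$, and by \S\ref{sec:prelim} the
  curve $\Sigma$ has an injective arc-length parametrization of class
  $C^{1,\alpha}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:constant}]
  When $(t,h)$ is replaced by $(2t,2h)$, each of the first $m$ rows of the
  matrix defining $V$ is doubled. Applying~\eqref{eq:dup} to the last row, we
  get
  \begin{displaymath}
    V(2t,2h) = 2^{m+\alpha} \big( V(t,h) + V(t + \tfrac12, h) \big) \,.
  \end{displaymath}
  The $L^p(0,1)$ norm of a $1$-periodic function is unchanged by the
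  substitutions $t \mapsto 2t$ and $t \mapsto t + \frac12$. The triangle
  inequality therefore gives
  \begin{displaymath}
    \|V(\cdot,2h)\|_{L^p(0,1)} \le 2^{m+1+\alpha}\, \|V(\cdot,h)\|_{L^p(0,1)} \,.
  \end{displaymath}
  Substituting $2h$ for $h$ in the integral $I(2r)$, we find
  \begin{displaymath}
    I(2r) \le 2^{m(m+1)} \cdot 2^{p(m+1+\alpha)} \cdot 2^{-p(m+2)}\, I(r)
    = 2^{m(m+1) - p(1-\alpha)}\, I(r) = I(r) \,.
  \end{displaymath}
  Since $I$ is nondecreasing, it is constant.
\end{proof}

\end{document}
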